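\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\DeclareMathOperator{\diag}{diag}

\title{Polynomial Time Transient Analysis of\\ Multi-Type Branching Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the generating function of a continuous-time multi-type
branching process, at any time $T$ and any point of the unit cube, can be
computed within $2^{-j}$ by a Turing machine in time polynomial in $j$ and in
the length of the input. The rates, the offspring numbers and $T$ are all
written in binary, and no restriction is placed on the process.

This gives polynomial time algorithms for the distributions of extinction times
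and hitting times, and for trajectories of the deterministic SIS epidemic on a
network. For discrete-time processes and stochastic context-free grammars, we
show that the time-bounded problem is solvable in time polynomial in the input
length and $1/\epsilon$, and is $\#$P-hard when $\epsilon$ is given in binary.
\end{abstract}

\section{Introduction}

A multi-type branching process describes a population whose members die,
change type and reproduce independently of each other \cite{Harris63,AN72}.
The probability that the population \emph{eventually} dies out is the least
fixed point of a system of probabilistic polynomials. Etessami, Stewart and
Yannakakis \cite{ESY12} showed how to approximate it in polynomial time.

Many uses of the model concern a particular time instead. How likely is a
tumour to contain a resistant cell by time $T$ \cite{Durrett15}? How likely is
a species that lived $T$ years ago to have left no descendant today
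\cite{MMO07}? Such questions are answered by the \emph{Kolmogorov backward
equation}
\begin{equation}\label{eq:kolm}
 q_i'(t)=\sum_{r\in R_i}a_r\bigl(q(t)^{\alpha(r)}-q_i(t)\bigr)
 \quad(i=1,\dots,n),\qquad q(0)=x\in[0,1]^n .
\end{equation}
Here $a_r$ is the rate of a reproduction rule $r$, and the monomial
$q^{\alpha(r)}$ records its offspring. The least fixed point is the limit of
one solution of (\ref{eq:kolm}), the one with $x=\zero$.

We show that every solution can be computed, at every time, in polynomial time.
The difficulty is that $T$, and the ratios between the rates, can be
exponential in the length of the input. A single line of descent then undergoes
exponentially many events, and the expected population can be doubly
exponential. Without branching, (\ref{eq:kolm}) is linear and is solved by
repeatedly squaring a matrix. With branching there is no evident finite object
to square.

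\medskip
{\bf Previous Work.}
The complexity of the limit $T\to\infty$ was studied in
\cite{EY09,EKL10,ESY12}, mainly through Newton's method. For finite $T$, the
usual approach is to integrate (\ref{eq:kolm}) numerically; see, e.g.,
\cite{HLR09,MMO07}. The general algorithm of Pouly and Gra\c{c}a \cite{PG16}
for polynomial differential equations is polynomial in the number of digits
requested, but its cost also grows polynomially with the magnitudes of $T$ and
of the coefficients. It is therefore exponential here.

Integrators for stiff equations can take long steps. In particular, Hochbruck
and Ostermann \cite{HO05} proved error bounds for exponential collocation
methods that do not depend on the stiffness of the linear part. These bounds
are stated in terms of derivatives along the exact solution and a Lipschitz
constant for the nonlinear part. For (\ref{eq:kolm}), the former must first be
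estimated, and the latter can be exponentially large.

A binary horizon can also be inherently harder than an infinite one. Discounted
Markov decision processes are solvable in polynomial time, while their
finite-horizon version is EXPTIME-complete \cite{BKNPS19}. To our knowledge, no
polynomial time algorithm was known for time-bounded extinction of general
multi-type branching processes.

\medskip
{\bf Our Results.}
The main result is Theorem \ref{thm:main}: the vector $q(T)$ can be computed
within $2^{-j}$ in time polynomial in $j$ and in the binary encoding of the
process, $x$ and $T$. There is no assumption of irreducibility or of distance
from criticality. The proof works with $u=\one-q$. It first adds an
exponentially small ``leak'' that keeps $u$ away from zero, and then has three
steps.

1. We prove that $|u_i'(t)|\le (K/t)\,u_i(t)$ for every solution, where $K$ is
polynomial in $n$ and only \emph{logarithmic} in the rates. Thus fast motion
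cannot occur late. This is the heart of the paper. We call it a Harnack
inequality, by analogy with estimates for the heat equation \cite{LY86}.

2. We deduce that $u$ is analytic and bounded in a disc of radius
$t/\mathrm{poly}$ around each time $t$. The key is that, after rescaling by the
current value of $u$, the nonlinear terms are dominated by the killing rates of
the linear part, however large both are.

3. We follow the solution by exponential collocation, with steps that grow
geometrically. The same domination makes each step a contraction.

The theorem yields the distributions of extinction and hitting times, the
probability of any polynomially bounded population size, and the trajectories
of the epidemic model of Lajmanovich and Yorke \cite{LaY76}. The approximation
problem of \cite{ESY12} reduces to a special case of it.

We also settle the corresponding question in discrete time, which includes the
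height distribution of a stochastic context-free grammar (SCFG). The
probability of extinction by generation $T$ can be approximated in time
polynomial in the input length and $1/\epsilon$. Unless
$\mathrm{FP}=\#\mathrm P$, one cannot replace $1/\epsilon$ by
$\log(1/\epsilon)$.

All errors in our results are additive. The exponents in the running times are
large, and we have not tried to reduce them.

Section \ref{sec:defs} fixes notation. Section \ref{sec:smooth} carries out
steps 1 and 2, and Section \ref{sec:alg} gives the algorithm. Section
\ref{sec:apps} states the applications. The remaining proofs are in the
appendices.

\section{Definitions and Background}\label{sec:defs}

Inequalities, products, quotients, powers and absolute values of vectors are
taken coordinatewise, with one exception: for $\alpha\in\mathbb N^n$ we write
$x^\alpha=\prod_jx_j^{\alpha_j}$ and $|\alpha|=\sum_j\alpha_j$. The maximum
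norm and its induced matrix norm are both written $\|\cdot\|$.

A {\bf\em continuous-time branching process} ({\bf CBP}) has types $1,\dots,n$
and a finite, possibly empty, set $R_i$ of rules for each type $i$. A rule $r$
has a rational rate $a_r>0$ and an offspring vector $\alpha(r)\in\mathbb N^n$,
both given in binary. Independently of all others, each individual of type $i$
applies each $r\in R_i$ at rate $a_r$, and is then replaced by $\alpha(r)_j$
individuals of each type $j$. Let $Z(t)\in\mathbb N^n$ be the population at
time $t$. The {\bf\em generating function}
$q_i(t)=\mathbb E[x^{Z(t)}\mid Z(0)=e_i]$ is the solution of (\ref{eq:kolm})
\cite[Ch.~V]{AN72}.

We put $u=\one-q$, and allow a {\bf\em leak} $\beta\in[0,1/2]$. The equation
that we study is
\begin{equation}\label{eq:main}
 u'=F(u),\qquad
 F_i(u)=\sum_{r\in R_i}a_r\bigl(1-(\one-u)^{\alpha(r)}-u_i\bigr)+\beta(1-u_i).
\end{equation}
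For $\beta=0$ this is (\ref{eq:kolm}). Solutions that start in the cube
$[0,1]^n$ stay in it, because $F_i\ge0$ on the face $u_i=0$ and $F_i\le0$ on
the face $u_i=1$. Let $J$ be the Jacobian matrix of $F$, and set
$\Lambda=2+\sum_ra_r(1+|\alpha(r)|)$. On the cube,
\begin{equation}\label{eq:crude}
 \|J(u)\|\le\Lambda,\qquad F_i(u)\ge\beta-\Lambda u_i .
\end{equation}

A real matrix is {\bf\em Metzler} if its off-diagonal entries are nonnegative.
If $M(t)$ is a continuous family of Metzler matrices, the propagator $G(t,s)$
of $y'=M(t)y$ is nonnegative for $t\ge s$, and is entrywise monotone in $M$.
If $y'\ge My$ then $y(t)\ge G(t,s)y(s)$, and likewise with both inequalities
reversed.

A {\bf\em subgenerator} is a Metzler matrix $A$ whose vector of {\bf\em killing
rates} $\kappa=-A\one$ is nonnegative. In that case, for all $t\ge0$,
\begin{equation}\label{eq:sub}
 e^{tA}\ge0,\qquad e^{tA}\one+\int_0^te^{sA}\kappa\,ds=\one .
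\end{equation}

The following facts are standard for cooperative systems (see, e.g.,
\cite{Smith95}).

\begin{prop}\label{prop:basic}
All vectors and functions below take values in $[0,1]^n$.
\begin{enumerate}
\item[(a)] $J(x)$ is Metzler and $F(x)\ge J(x)x$. If $x\le y$, then
$J(y)\le J(x)$ and $F(y)-F(x)\le J(x)(y-x)$.
\item[(b)] If $x'\le F(x)$, $y'\ge F(y)$ and $x(0)\le y(0)$, then
$x(t)\le y(t)$ for all $t\ge0$.
\item[(c)] Let $u$ solve (\ref{eq:main}), and let $G$ be the propagator of
$J(u(t))$. For $t\ge s$,
\[ u'(t)=G(t,s)u'(s),\qquad u(t)\ge G(t,s)u(s). \]
\end{enumerate}
\end{prop}
\begin{proof}
Apart from constants on the diagonal, the entries of $J(x)$ are polynomials in
$\one-x$ with nonnegative coefficients. Integrating $J$ along segments, and
using $F(\zero)\ge\zero$, gives (a). For (b), note that
$(y-x)'\ge M(t)(y-x)$, where $M(t)$ is the average of $J$ over the segment from
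$x(t)$ to $y(t)$. For (c), use $u''=J(u)u'$ and $u'\ge J(u)u$.
\end{proof}

\section{Polynomial bounds on the smoothness of solutions}\label{sec:smooth}

In this section $\beta>0$. Put $\mu=\beta/\Lambda\le1/4$, and let $L$ be an
integer with $L\ge\ln(1/\mu)$. Let $u$ be any solution of (\ref{eq:main}) with
$u(0)\in[\mu,1]^n$. By (\ref{eq:crude}), $u(t)\in[\mu,1]^n$ for all $t\ge0$.
We will normalize the horizon to $1$ by scaling the rates.

\begin{thm}[{\bf Main Theorem of Section \ref{sec:smooth}}]\label{thm:analytic}
Let $\rho=(10n)^{-15}L^{-3}$ and $\Delta(t)=\max\{\rho t,\ \mu/(16\Lambda)\}$.
For every $t\in[0,1]$, the solution $u$ extends analytically to the complex
disc $|z-t|<\Delta(t)$, and on this disc
\[ \|u(z)/u(t)-\one\|\le1/8 . \]
\end{thm}

We begin with a fact about finite Markov chains. Its constants depend only on
the number of states. The proof is in Appendix \ref{app:sector}.

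\begin{lem}\label{lem:sector}
Let $A$ be an $n\times n$ subgenerator with killing rates $\kappa$, and let
$\theta=1/(10n^2)$. For all $i,j$:
\begin{enumerate}
\item[(a)] $|(e^{zA})_{ij}|\,(1+|z|\kappa_j)\le40n^2$ whenever
$|\arg z|\le\theta$;
\item[(b)] $\bigl|\frac{d}{dt}(e^{tA})_{ij}\bigr|\le640n^4/t$ for all real
$t>0$.
\end{enumerate}
\end{lem}

Part (b) says that a time-homogeneous chain moves slowly at late times. It does
not apply to the propagator of $J(u(t))$, whose coefficients vary with $u$.
The next proof compares that propagator with one fixed chain, and finds an
interval on which the comparison is nearly tight.

\begin{thm}[Harnack inequality]\label{thm:harnack}
Let $K=10^8n^7L$. Then $|u'(t)|\le(K/t)\,u(t)$ for all $t>0$.
\end{thm}

\begin{proof}
Let $z(s)=|u'(s)|/u(s)$. Take any interval $[0,t_{\max}]$, and let $t$ maximize
$s\|z(s)\|$ on it. It suffices to prove $t\|z(t)\|\le K$. We may assume that
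this maximum is positive. By the choice of $t$,
\begin{equation}\label{eq:doubling}
 \|z(t/2)\|\le2\|z(t)\| .
\end{equation}

\emph{Step 1: a fixed chain that dominates the linearization.}
Let $g$ solve (\ref{eq:main}) with $g(0)=\mu\one$. By (\ref{eq:crude}),
$g'(0)\ge\zero$. By Proposition \ref{prop:basic}, $g$ is nondecreasing and
$g\le u$. Since $\int_0^{t/2}\sum_ig_i'/g_i\le nL$, there is $s_0\le t/2$ such
that $h:=g(s_0)$ satisfies
\[ F(h)\le\lambda h,\qquad\text{where }\lambda=2nL/t . \]
Put $D=\diag(h)$ and $A=D^{-1}J(h)D-\lambda I$. This is a subgenerator, because
$J(h)h\le F(h)\le\lambda h$.

For $s\ge t/2$ we have $u(s)\ge h$, and so $J(u(s))\le J(h)$. With $G$ as in
Proposition \ref{prop:basic}(c), define, for $t/2\le s\le s'\le t$,
\[
 v(s)=e^{-\lambda(s-t/2)}\,u(s)/h,\qquad
 H(s',s)=e^{-\lambda(s'-s)}D^{-1}G(s',s)D .
\]
Every coordinate of $v$ lies in $[e^{-nL},e^L]$. Writing $H=H(s',s)$, we have
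\begin{equation}\label{eq:three}
 0\le H\le e^{(s'-s)A},\qquad v(s')\ge Hv(s),\qquad
 z(s')v(s')\le H\bigl(z(s)v(s)\bigr).
\end{equation}

\emph{Step 2: a monotone quantity.}
Let $p=(n+1)L\ge2$. By (\ref{eq:three}) and H\"older's inequality,
\[
 z(s')v(s')\le\Bigl(H\bigl(z(s)^pv(s)\bigr)\Bigr)^{1/p}v(s')^{1-1/p},
\]
that is,
\begin{equation}\label{eq:holder}
 z(s')^pv(s')\le H\bigl(z(s)^pv(s)\bigr).
\end{equation}
The rows of $H$ sum to at most $1$. Hence $M(s):=\|z(s)^pv(s)\|$ is
nonincreasing on $[t/2,t]$. By (\ref{eq:doubling}) and the bounds on $v$,
\[ M(t/2)\le2^pe^pM(t)\le e^{2p}M(t). \]
Put $\eta=1/(64n)$, and cut $[t/2,t]$ into $2p/\eta=128np$ intervals of equal
length $\tau$. One of them, $[a,b]$, satisfies
$M(b)\ge e^{-\eta}M(a)\ge(1-\eta)M(a)$.

Let $i$ be a coordinate that attains $M(b)$, and let $\zeta=z_i(b)$. From
$\|z(t)\|^pe^{-nL}\le M(t)\le M(b)\le\zeta^pe^L$ we obtain
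\begin{equation}\label{eq:zeta}
 0<\|z(t)\|\le e\zeta .
\end{equation}

\emph{Step 3: consequences of near equality.}
For $s\in[a,b]$ let $P_j(s)=(e^{(b-s)A})_{ij}$. We claim that
$\sum_jP_j(s)\ge1-\eta$, and that
\begin{equation}\label{eq:claim}
 P_j(s)\ge\frac1{4n}\quad\Longrightarrow\quad
 z_j(s)\ge\frac{2\zeta}3\ \text{ and }\
 \frac18\le\frac{v_j(s)}{v_i(b)}\le3 .
\end{equation}
Fix $s$, and write
\[
 k_j=H(b,s)_{ij},\qquad X_j=\Bigl(\frac{z_j(s)}{\zeta}\Bigr)^p,\qquad
 \omega_j=\frac{v_j(s)}{v_i(b)},\qquad \pi_j=k_j\omega_j .
\]
Since $(1-\eta)M(s)\le M(b)$, the numbers $y_j=(1-\eta)X_j\omega_j$ lie in
$[0,1]$. Together with (\ref{eq:three}) and (\ref{eq:holder}), this gives
\begin{equation}\label{eq:moments}
 \sum_j\pi_j\le1,\qquad\sum_j\pi_jX_j^{1/p}\ge1,\qquad
 1\le\sum_j\pi_jX_j\le\frac1{1-\eta}\le1+2\eta .
\end{equation}
In particular $\sum_jk_jy_j\ge1-\eta$. Also $k_jy_j\le k_j\le P_j$ and
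$\sum_jP_j\le1$. Therefore $\sum_jP_j\ge1-\eta$, and $P_j-k_jy_j\le\eta$ for
every $j$.

For $X\ge0$, the expression $p(X^{1/p}-1)$ is nonincreasing in $p$. Comparing
with $p=2$ gives $(\sqrt X-1)^2\le X-pX^{1/p}+p-1$. Thus, by
(\ref{eq:moments}),
\begin{equation}\label{eq:variance}
 \sum_j\pi_j\bigl(\sqrt{X_j}-1\bigr)^2\le(1+2\eta)-p+(p-1)=2\eta .
\end{equation}

Now suppose $P_j\ge1/(4n)$. Then $k_jy_j\ge P_j/2$. Hence $y_j\ge1/2$, and
$\pi_jX_j\ge k_jy_j\ge1/(8n)$. Dividing the $j$th term of (\ref{eq:variance})
by $\pi_jX_j$, we get $(1-X_j^{-1/2})^2\le16n\eta=1/4$. So $4/9\le X_j\le4$. It
follows that $X_j^{1/p}\ge2/3$, and that
$\omega_j=y_j/((1-\eta)X_j)\in[1/8,3]$. This proves the claim.

\emph{Step 4: one coordinate stays heavy for a long time.}
Choose $j$ with $P_j(a)\ge1/(2n)$, and let $\sigma=\tau/(5120n^5)$. On
$[a,a+\sigma]$ we have $b-s\ge\tau/2$, so Lemma \ref{lem:sector}(b) gives
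$|P_j'|\le1280n^4/\tau$. Hence $P_j\ge1/(4n)$ on this whole interval, and
(\ref{eq:claim}) applies throughout.

On this interval $|u_j'/u_j|\ge2\zeta/3$, so by continuity $u_j'$ has constant
sign. Moreover $(\ln v_j)'=u_j'/u_j-\lambda$, while $\ln v_j$ changes by at
most $\ln24<4$. Consequently $(2\zeta/3-\lambda)\sigma\le4$. Since
$t/\sigma=256np\cdot5120n^5\le3\cdot10^6n^7L$, inequality (\ref{eq:zeta}) gives
\[
 t\|z(t)\|\le\tfrac{3e}2\,(\lambda t+4t/\sigma)\le10^8n^7L .\qedhere
\]
\end{proof}

To pass from one derivative to all of them, we measure the solution relative to
a nearby vector $h$. This change of variables is familiar from the theory of
reduced branching processes \cite{FS77}.

\begin{lem}\label{lem:reduced}
Let $h\in(0,1]^n$ and $\lambda>0$ satisfy $|F(h)|\le\lambda h$. The
substitution $u=h(\one-w)$ turns (\ref{eq:main}) into
\[ w'=\Phi(w):=-F(h(\one-w))/h=d+Bw+Q(w), \]
where $d=-F(h)/h$, $B=\diag(h)^{-1}J(h)\diag(h)$, and $Q$ collects the terms of
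degree at least two. The matrix $A=B-\lambda I$ is a subgenerator, and its
killing rates satisfy $\kappa_i\le\Lambda+\lambda$. For complex vectors with
$\|w\|,\|\tilde w\|\le\eta\le1/2$,
\[
 |Q(w)|\le\eta^2\kappa,\qquad
 |Q(w)-Q(\tilde w)|\le2\eta\,\|w-\tilde w\|\,\kappa .
\]
\end{lem}
\begin{proof}
The nonlinear terms of $\Phi_i$ are those of
$h_i^{-1}\sum_{r\in R_i}a_r(\one-h+hw)^{\alpha(r)}$, so $Q$ has nonnegative
coefficients. We have $d+B\one+Q(\one)=-F(\zero)/h\le\zero$. Hence
\[ \kappa=\lambda\one-B\one\ge\lambda\one+d+Q(\one)\ge Q(\one)\ge\zero . \]
Also $\kappa_i\le-A_{ii}\le\Lambda+\lambda$. On the ball of radius $\eta$, a
monomial of degree $k\ge2$ has modulus at most $\eta^2$ and Lipschitz constant
at most $k\eta^{k-1}\le2\eta$. Summing over the monomials of $Q_i$, whose
coefficients total $Q_i(\one)\le\kappa_i$, gives both bounds.
\end{proof}

The rest is the usual contraction argument for semilinear equations (cf.\
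\cite{Henry81}), with the nonlinearity measured against $\kappa$.

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
We treat the two radii separately. First take $h=u(t)$. If $\|w\|\le1/8$, all
coordinates of $\one-h+hw$ have modulus at most $1$, so
$\|\Phi(w)\|\le2\Lambda/\mu$. By the local existence theorem for complex
differential equations, the solution of $w'=\Phi(w)$, $w(0)=\zero$, is analytic
and bounded by $1/8$ in the disc of radius $\mu/(16\Lambda)$.

Now let $t>0$, and put
\[
 C=110n^3L,\qquad\eta=\frac1{4C},\qquad\lambda=\frac{2K}t,\qquad
 \sigma=\frac{2\eta^2}\lambda,\qquad t_0=t-\frac\sigma2\ge\frac t2 .
\]
By Theorem \ref{thm:harnack}, Lemma \ref{lem:reduced} applies to $h=u(t_0)$ and
$\lambda$. Let $S=\{z:|z|\le\sigma,\ |\arg z|\le\theta\}$. Since
$\lambda\sigma\le1$, Lemma \ref{lem:sector}(a) gives
\[ |(e^{zB})_{ij}|\le\frac{110n^2}{1+|z|\kappa_j}\qquad(z\in S). \]
Thus $\|e^{zB}\|\le C$ on $S$. Integrating along the segment from $0$ to
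$z\in S$, we also get
\[
 \int_0^z\sum_j|(e^{yB})_{ij}|\,\kappa_j\,|dy|
 \le110n^2\sum_j\ln(1+\kappa_j/\lambda)\le110n^3\ln(2+\Lambda)\le C .
\]
Here we used $\lambda\ge1$ and $2+\Lambda\le2\Lambda\le1/\mu$.

Consider the continuous functions $w:S\to\mathbb C^n$ that are analytic in the
interior and bounded by $\eta$. On this complete metric space define
\[ (\mathcal Tw)(z)=\int_0^ze^{(z-y)B}\bigl(d+Q(w(y))\bigr)\,dy . \]
Then $\|\mathcal Tw\|\le C\sigma\lambda+C\eta^2=3\eta/4$, and $\mathcal T$ has
Lipschitz constant at most $2\eta C=1/2$. Its fixed point $w$ solves
$w'=\Phi(w)$ with $w(0)=\zero$. So $w(s)=\one-u(t_0+s)/h$ for real
$s\in[0,\sigma]$.

The sector $S$ contains the disc with centre $\sigma/2$ and radius
$(\sigma/2)\sin\theta\ge\sigma/(32n^2)\ge\rho t$. On the corresponding disc
around $t$, we have $\|u(z)/u(t)-\one\|\le2\eta/(1-\eta)\le1/8$.
\end{proof}

\section{A polynomial time algorithm in the Turing model}\label{sec:alg}

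We keep the assumptions of Section \ref{sec:smooth} for now, with $\beta$ and
$u(0)$ rational, and with $L=O(\log(1/\mu))$. The algorithm has one integer
parameter $\ell\ge2$. Put
\[ m=2^\ell-1,\qquad\gamma=1/(24\ell). \]
On an interval $[0,\tau]$, we use the Chebyshev points
$s_k=\frac\tau2(1-\cos\frac{k\pi}m)$, $0\le k\le m$, and their Lagrange
polynomials $\mathcal L_k$. The classical bound on the Lebesgue constant
\cite[Thm.~15.2]{Tre13} states that
\begin{equation}\label{eq:leb}
 \sum_k|\mathcal L_k(s)|\le1+\tfrac2\pi\ln(m+1)\le\ell\qquad(0\le s\le\tau).
\end{equation}

\begin{defn}[``Rescaled collocation method'', with parameter $\ell$]
Start with $t=0$ and $h=u(0)$. While $t<1$, perform the following step.
\begin{enumerate}
\item Let $\tau=\min\{\gamma\Delta(t),\,1-t\}$, and let $d,B,Q$ be defined from
$h$ as in Lemma \ref{lem:reduced}.
\item For $W=(W_0,\dots,W_m)\in(\mathbb R^n)^{m+1}$, define
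\[
 \Psi(W)_k=\int_0^{s_k}e^{(s_k-s)B}
 \Bigl(d+\sum_{l=0}^m\mathcal L_l(s)\,Q(W_l)\Bigr)ds .
\]
Starting from $W=0$, apply $\Psi$ exactly $m$ times, each time with error at
most $2^{-m}$.
\item Replace $h$ by $\min\{\one,\,h(\one-W_m)\}$, rounded down with relative
error at most $2^{-m}$. Replace $t$ by $t+\tau$.
\end{enumerate}
\end{defn}

\begin{thm}[{\bf Main Theorem of Section \ref{sec:alg}}]\label{thm:leaky}
For a suitable $\ell$, the rescaled collocation method computes $u(1)$ within
$2^{-j}$, in time polynomial in $j$ and in the encoding size of the CBP,
$\beta$ and $u(0)$.
\end{thm}

\begin{lem}\label{lem:step}
Let $\delta_0=\min\{\gamma/12,\ \mu/(4\Lambda)\}$, and assume
$2^{-m}\le\delta_0$. If $\|u(t)/h-\one\|\le\delta\le\delta_0$ before a step,
then $\|u(t)/h-\one\|\le8(\delta+2^{-m})$ after it. All iterates in the step
satisfy $\|W\|\le2\gamma$.
\end{lem}
\begin{proof}
Write $\Delta=\Delta(t)\le1$. By Theorem \ref{thm:analytic} and the Schwarz
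lemma, $\|u(t+z)/u(t)-\one\|\le|z|/(8\Delta)$ for $|z|<\Delta$. In particular
$|F(u(t))|\le u(t)/(8\Delta)$. Since $h\ge\mu/2$ and $\|h-u(t)\|\le\delta$,
\[
 \|F(h)/h\|\le\frac{1+\delta}{8\Delta}+\frac{2\Lambda\delta}\mu\le\frac1\Delta .
\]
So Lemma \ref{lem:reduced} applies with $\lambda=1/\Delta$. For
$0\le s\le\tau$ we have $0\le e^{sB}\le3e^{sA}$. By (\ref{eq:sub}), it follows
that $\|e^{sB}\|\le3$, and that
\begin{equation}\label{eq:kernel}
 |g|\le c\kappa\text{ on }[0,\tau]\quad\Longrightarrow\quad
 \Bigl\|\int_0^{s_k}e^{(s_k-s)B}g(s)\,ds\Bigr\|\le3c .
\end{equation}
By (\ref{eq:leb}) and (\ref{eq:kernel}), $\Psi$ has Lipschitz constant at most
$3\cdot\ell\cdot4\gamma=1/2$ on the ball $\|W\|\le2\gamma$.

The function $w(z)=\one-u(t+z)/h$ satisfies
$\|w(z)\|\le\delta+|z|/(4\Delta)$. This is at most $1/2$ on the disc
$|z|<\Delta$, and at most $\gamma$ on $[0,\tau]$. So $Q(w(z))$ is analytic and
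bounded by $\kappa/4$ on the disc. Its Taylor polynomial of degree $m$
therefore has error at most $\gamma^{m+1}\kappa/2$ on $[0,\tau]$. By
(\ref{eq:leb}), its interpolant at the points $s_k$ has error at most
$(1+\ell)\gamma^{m+1}\kappa/2\le2^{-m}\kappa/3$.

Let $W^*_k=w(s_k)$. By variation of constants,
\[
 W^*_k=e^{s_kB}w(0)+\int_0^{s_k}e^{(s_k-s)B}\bigl(d+Q(w(s))\bigr)ds .
\]
Thus (\ref{eq:kernel}) gives $\|W^*-\Psi(W^*)\|\le3\delta+2^{-m}$.

If an iterate is at distance $E\le\gamma$ from $W^*$, it lies in the ball of
radius $2\gamma$. The next iterate is then at distance at most
$E/2+3\delta+2^{1-m}\le\gamma$. The initial distance is at most $\gamma$, so
the final distance is at most $6\delta+5\cdot2^{-m}$. Finally,
\[
 \frac{u(t+\tau)}{h(\one-W_m)}-\one=\frac{W_m-W_m^*}{\one-W_m},
 \qquad\|W_m\|\le\frac1{24}.
\]
Taking the minimum with $\one$ cannot increase this error, because $u\le\one$.
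After rounding, the error is at most $8(\delta+2^{-m})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:leaky}]
The first step reaches time $\gamma\mu/(16\Lambda)$. Each later step, except
possibly the last, multiplies $t$ by at least $1+\gamma\rho$. So the number of
steps is
\[ M=O\bigl(\rho^{-1}\ell\,(L+\log\ell)\bigr). \]
Choose the least $\ell\ge2$ with $16^M2^{-m}\le\min\{\delta_0,2^{-j}\}$. Since
$m=2^\ell-1$, both $m$ and $M$ are polynomial in $n$, $L$ and $j$. By Lemma
\ref{lem:step} and induction, $\|u(t)/h-\one\|\le16^k2^{-m}$ after $k$ steps.
As $h\le\one$, the final additive error is at most $2^{-j}$.

It remains to evaluate $\Psi$ to polynomially many bits in polynomial time. The
entries of $d$, $B$ and $Q(W_l)=\Phi(W_l)-d-BW_l$ have at most exponential
magnitude. They involve powers, with binary exponents, of numbers in $[-1,1]$.
Repeated squaring with rounding computes these to any polynomial number of
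bits. After rescaling $[0,\tau]$ to $[0,1]$, the nodes are $\Omega(m^{-2})$
apart. So the coefficients of the $\mathcal L_l$ also have at most exponential
magnitude, and can be computed to any polynomial number of bits.

The integrals $\int_0^se^{(s-y)\tau B}\,(y^k/k!)\,dy$, for $k\le m$, are blocks
of $e^{s\widehat B}$. Here $\widehat B$ is the block matrix with $\tau B$ in
its first diagonal block, identity blocks on the superdiagonal, and zeros
elsewhere (cf.\ \cite{VL78}). Since $\|e^{s\tau B}\|\le3$ for $s\in[0,1]$, we
have $\|e^{s\widehat B}\|=O(1)$ there. We compute $e^{2^{-c}s\widehat B}$ by
its Taylor series, where $c$ is least with $2^c\ge\|\widehat B\|$, and square
$c$ times with rounding. Each squaring multiplies the error by $O(1)$, and $c$
is polynomial. Hence polynomially many working bits suffice.
\end{proof}

Finally we remove the leak. The \emph{dependency graph} has an edge $i\to j$
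when some rule of type $i$ produces type $j$. If $i$ cannot reach any type $j$
with $x_j<1$ (by a path of length zero or more), then $q_i\equiv1$. Such types
can be deleted from the process and from all offspring vectors. The next lemma
is proved in Appendix \ref{app:leak}.

\begin{lem}\label{lem:leak}
Suppose every type can reach a type $j$ with $x_j<1$. Suppose also that
$n\le N$, that $\Lambda\le2^N$, and that all rates and all nonzero numbers
$1-x_j$ are at least $2^{-N}$. Let $u$ solve (\ref{eq:main}) with leak $0$ and
$u(0)=\one-x$. Let $u^\beta$ solve it with leak $\beta$ and
$u^\beta(0)=\max\{\one-x,\beta\one\}$. Then
$\|u^\beta(1)-u(1)\|\le2^{O(N^3)}\beta$.
\end{lem}

\begin{thm}\label{thm:main}
Given a CBP, a rational point $x\in[0,1]^n$, a rational time $T\ge0$ and an
integer $j\ge1$, one can compute a rational vector within $2^{-j}$ of $q(T)$.
The algorithm is deterministic. Its running time on a Turing machine is
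polynomial in $j$ and in the binary encoding size of the CBP, $x$ and $T$.
\end{thm}
\begin{proof}
Assume $T>0$, and multiply all rates by $T$, so that the horizon becomes $1$.
Delete types as above. By Lemma \ref{lem:leak}, a leak $\beta=2^{-j-O(N^3)}$
changes $u(1)$ by at most $2^{-j-1}$. Apply Theorem \ref{thm:leaky} to
$u^\beta$, with accuracy $2^{-j-1}$.
\end{proof}

\section{Applications}\label{sec:apps}

\begin{cor}\label{cor:apps}
Let a CBP start from one individual, let $S$ be a set of types, and let $T$ be
given in binary. Each of the following can be computed within $2^{-j}$ in time
polynomial in the input length and $j$:
\begin{enumerate}
\item[(a)] the probability of extinction by time $T$;
\item[(b)] the probability that a type in $S$ has appeared by time $T$;
\item[(c)] the probability that exactly $k$ individuals with types in $S$ are
alive at time $T$, where $k$ is given in unary.
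\end{enumerate}
The same holds for $u(T)$, where $u$ solves the SIS equations
$u_i'=(1-u_i)\sum_lb_{il}u_l-c_iu_i$ with rational $b_{il},c_i\ge0$ and
rational $u(0)\in[0,1]^n$.
\end{cor}
\begin{proof}
For (a), take $x=\zero$. For (b), delete the rules of the types in $S$, and let
$x$ be $0$ on $S$ and $1$ elsewhere. Then $q(T)$ is the complementary
probability.

For (c), let $x$ be $y$ on $S$ and $1$ elsewhere. Theorem \ref{thm:main}
evaluates $f(y)=\sum_lp_ly^l$, and we want $p_k$. The $k$th divided difference
of $f$ at $0,\eta,\dots,k\eta$ equals $f^{(k)}(\xi)/k!$ for some
$\xi\in[0,k\eta]$. Since $0\le p_l\le1$, this differs from $p_k$ by at most
$(1-k\eta)^{-k-1}-1$. Take $\eta=2^{-j-3}/(k+1)^2$, and evaluate $f$ within
$2^{-j-1}(\eta/2)^k$.

The SIS equations are (\ref{eq:main}) with $\beta=0$, for the rules
$i\to\{i,l\}$ at rate $b_{il}$ and $i\to\emptyset$ at rate $c_i$.
\end{proof}

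We turn to discrete time. Following \cite{ESY12}, a \emph{probabilistic
polynomial system} (PPS) is a polynomial map $P:[0,1]^n\to[0,1]^n$ in which the
coefficients of each coordinate are nonnegative rationals with sum at most $1$.
We write $|P|$ for its encoding size, $P'$ for its Jacobian, and $q^*$ for its
least fixed point. By adding one immortal type, we can make all the sums equal
to $1$.

Approximating $q^*$ reduces to Corollary \ref{cor:apps}(a). After the
preprocessing of \cite{ESY12}, the addendum of that paper shows that
$\xi=(I-P'(q^*))^{-1}\one$ satisfies $\one\le\xi\le R\one$, with
$R=2^{14|P|+1}$. Let $q'=P(q)-q$ and $q(0)=\zero$. Then $y=q^*-q\ge\zero$ obeys
$y'\le(P'(q^*)-I)y$, and so $y(T)\le e^{-T/R}\xi$. Thus a horizon with
polynomially many bits suffices.

The iterate $P^T(\zero)$ is the vector of probabilities that the corresponding
discrete-time process is extinct by generation $T$. For an SCFG, it gives the
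probabilities of deriving a parse tree with at most $T$ levels of nonterminals.

\begin{thm}\label{thm:discrete}
Let a PPS $P$ and an integer $T\ge1$ in binary be given.
\begin{enumerate}
\item[(a)] $P^T(\zero)$ can be approximated within $\epsilon$ in time
polynomial in $|P|$, $\log T$ and $1/\epsilon$.
\item[(b)] Approximating $P^T(\zero)$ within $2^{-j}$, where $j$ is given in
unary, is $\#$P-hard.
\end{enumerate}
\end{thm}

For (a), we iterate $P$ polynomially many times and then hand over to Theorem
\ref{thm:main}. Part (b) uses cycles of different prime lengths. They sustain
small, fast oscillations for an exponentially long time, which Theorem
\ref{thm:analytic} rules out in continuous time. Both proofs are in Appendix
\ref{app:discrete}.

\begin{thebibliography}{99}

\bibitem{AN72} K.~B. Athreya and P.~E. Ney.
\emph{Branching Processes}. Springer, 1972.

\bibitem{BKNPS19} N.~Balaji, S.~Kiefer, P.~Novotn\'y, G.~A. P\'erez, and
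M.~Shirmohammadi. On the complexity of value iteration.
In \emph{Proc. ICALP}, 2019.

\bibitem{DD46} N.~Dmitriev and E.~Dynkin. On characteristic roots of stochastic
matrices. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 10, 1946.

\bibitem{Durrett15} R.~Durrett.
\emph{Branching Process Models of Cancer}. Springer, 2015.

\bibitem{EKL10} J.~Esparza, S.~Kiefer, and M.~Luttenberger. Computing the least
fixed point of positive polynomial systems. \emph{SIAM J. Comput.}, 39(6), 2010.

\bibitem{ESY12} K.~Etessami, A.~Stewart, and M.~Yannakakis. Polynomial time
algorithms for multi-type branching processes and stochastic context-free
grammars. In \emph{Proc. STOC}, 2012. Full version, with addendum, on arXiv.

\bibitem{EY09} K.~Etessami and M.~Yannakakis. Recursive Markov chains,
stochastic grammars, and monotone systems of nonlinear equations.
\emph{J. ACM}, 56(1), 2009.

\bibitem{FS77} K.~Fleischmann and R.~Siegmund-Schultze. The structure of
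reduced critical Galton--Watson processes. \emph{Math. Nachr.}, 79, 1977.

\bibitem{Glynn10} D.~G. Glynn. The permanent of a square matrix.
\emph{European J. Combin.}, 31, 2010.

\bibitem{Harris63} T.~E. Harris.
\emph{The Theory of Branching Processes}. Springer, 1963.

\bibitem{HLR09} S.~Hautphenne, G.~Latouche, and M.-A. Remiche. Transient
features for Markovian binary trees. In \emph{Proc. VALUETOOLS}, 2009.

\bibitem{Henry81} D.~Henry.
\emph{Geometric Theory of Semilinear Parabolic Equations}. Springer, 1981.

\bibitem{HO05} M.~Hochbruck and A.~Ostermann. Exponential Runge--Kutta methods
for parabolic problems. \emph{Appl. Numer. Math.}, 53, 2005.

\bibitem{KS78} R.~B. Kellogg and A.~B. Stephens. Complex eigenvalues of a
non-negative matrix with a specified graph. \emph{Linear Algebra Appl.}, 20, 1978.

\bibitem{LaY76} A.~Lajmanovich and J.~A. Yorke. A deterministic model for
gonorrhea in a nonhomogeneous population. \emph{Math. Biosci.}, 28, 1976.

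\bibitem{LY86} P.~Li and S.-T. Yau. On the parabolic kernel of the
Schr\"odinger operator. \emph{Acta Math.}, 156, 1986.

\bibitem{MMO07} W.~P. Maddison, P.~E. Midford, and S.~P. Otto. Estimating a
binary character's effect on speciation and extinction.
\emph{Syst. Biol.}, 56, 2007.

\bibitem{MO70} I.~Miyadera and S.~Oharu. Approximation of semi-groups of
nonlinear operators. \emph{T\^ohoku Math. J.}, 22, 1970.

\bibitem{PG16} A.~Pouly and D.~S. Gra\c{c}a. Computational complexity of
solving polynomial differential equations over unbounded domains.
\emph{Theoret. Comput. Sci.}, 626, 2016.

\bibitem{Smith95} H.~L. Smith. \emph{Monotone Dynamical Systems}. AMS, 1995.

\bibitem{SM73} L.~J. Stockmeyer and A.~R. Meyer. Word problems requiring
exponential time. In \emph{Proc. STOC}, 1973.

\bibitem{Tre13} L.~N. Trefethen.
\emph{Approximation Theory and Approximation Practice}. SIAM, 2013.

\bibitem{Val79} L.~G. Valiant. The complexity of computing the permanent.
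\emph{Theoret. Comput. Sci.}, 8, 1979.

\bibitem{VL78} C.~F. Van Loan. Computing integrals involving the matrix
exponential. \emph{IEEE Trans. Automat. Control}, 23, 1978.

\end{thebibliography}

\appendix

\section{Proofs deferred from Sections \ref{sec:smooth} and \ref{sec:alg}}

\subsection{Proof of Lemma \ref{lem:sector}}\label{app:sector}

We use a theorem of Dmitriev and Dynkin \cite{DD46} (see also \cite{KS78}):
every eigenvalue $x+\mathrm iy$ of a stochastic matrix of order $k\ge3$
satisfies $x+|y|\tan(\pi/k)\le1$.

Assume first that all $\kappa_j>0$. Then the eigenvalues $\chi_1,\dots,\chi_n$
of $A$ have negative real parts. For small $c>0$, the matrix $I+cA$ is
substochastic, and adding two absorbing states makes it stochastic. So, with
$\varphi_0=\pi/(n+2)$, each eigenvalue has the form
\[
 \chi=|\chi|\,e^{\mathrm i(\pi/2+\varphi)},\qquad
 \varphi_0\le\varphi\le\pi-\varphi_0 .
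\]

Consider the rational function $R(\zeta)=\kappa_j\,((\zeta I-A)^{-1})_{ij}$. It
is the Laplace transform of $\kappa_j(e^{tA})_{ij}\ge0$. By (\ref{eq:sub}),
$|R|\le1$ on the imaginary axis. By Cramer's rule, the function
\[ R(\zeta)\prod_{k=1}^n\frac{\zeta-\chi_k}{\zeta+\overline{\chi_k}} \]
has no poles in the closed left half-plane, and vanishes at infinity. Its
modulus on the imaginary axis is $|R|$. By the maximum principle, in the left
half-plane
\[ |R(\zeta)|\le\prod_k\frac{|\zeta+\overline{\chi_k}|}{|\zeta-\chi_k|}. \]

Let $\arg\zeta=\pi/2+2\theta$, and note that $2\theta\le\varphi_0/(2n+1)$. The
squares of $|\zeta+\overline\chi|$ and $|\zeta-\chi|$ are, respectively,
\[
 (|\zeta|-|\chi|)^2+4|\zeta||\chi|\sin^2(\varphi/2\pm\theta).
\]
Since $\sin y/y$ decreases on $(0,\pi/2]$, each factor of the product is at
most
\[
 \frac{\sin(\varphi/2+\theta)}{\sin(\varphi/2-\theta)}
 \le\frac{\varphi+2\theta}{\varphi-2\theta}\le1+\frac1n .
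\]
Hence $|R|\le e$ on this ray and, by conjugation, on the ray
$\arg\zeta=-\pi/2-2\theta$.

Let $\Gamma$ consist of these two rays, oriented upwards, and let $z\ne0$ have
$|\arg z|\le\theta$. On $\Gamma$ and to its left,
$|e^{z\zeta}|\le e^{-|z||\zeta|\sin\theta}$. All eigenvalues lie to the left of
$\Gamma$, so the residue theorem gives
\[
 \kappa_j|(e^{zA})_{ij}|
 =\Bigl|\frac1{2\pi\mathrm i}\int_\Gamma e^{z\zeta}R(\zeta)\,d\zeta\Bigr|
 \le\frac e{\pi|z|\sin\theta}\le\frac e{2\theta|z|}.
\]

For an arbitrary subgenerator $A$, apply this to $A-I/|z|$, whose killing rates
are $\kappa_j+1/|z|$. Since $|e^{-z/|z|}|\ge1/e$, we obtain
$|(e^{zA})_{ij}|(1+|z|\kappa_j)\le e^2/(2\theta)\le40n^2$. This is (a). Part
(b) follows from Cauchy's estimate on the disc with centre $t$ and radius
$t\sin\theta\ge t/(16n^2)$. \qed

\subsection{Proof of Lemma \ref{lem:leak}}\label{app:leak}

Here $F$ and $J$ refer to the equation without a leak. By Proposition
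\ref{prop:basic}, the difference $y=u^\beta-u$ satisfies
\[ y\ge\zero,\qquad y(0)\le\beta\one,\qquad y'\le J(u)y+\beta\one . \]
For a strongly connected component $C$ of the dependency graph, let $J_C$ be
the corresponding diagonal block of $J$, and let $G_C$ be the propagator of
$J_C(u(t))$. We will prove that, for some $\Gamma=2^{O(N^2)}$,
\begin{equation}\label{eq:green}
 \|G_C(t,s)\|\le\Gamma\qquad(0\le s\le t\le1).
\end{equation}
This suffices. Indeed, if $y\le Y$ throughout $[0,1]$ on the other components
reachable from $C$, then $y\le\Gamma(2\beta+\Lambda Y)$ on $C$. Induction over
the components gives $\|y\|\le(2\Gamma\Lambda)^n\beta=2^{O(N^3)}\beta$.

Let $\chi$ be the Perron eigenvalue of $J_C(\zero)$, and let $\xi>0$ be its
eigenvector, with $\|\xi\|=1$. If $i\to j$ is an edge in $C$ with $i\ne j$,
then
\[ 2^{-N}\xi_j\le(\chi-J(\zero)_{ii})\,\xi_i\le2\Lambda\xi_i . \]
So the least coordinate of $\xi$ satisfies $\xi_{\min}\ge2^{-O(N^2)}$.

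If $\chi\le1$, then $G_C(t,s)\le e^{(t-s)J_C(\zero)}$, and this matrix has norm
at most $e/\xi_{\min}$.

Suppose $\chi>1$. We show that $u$ is bounded below on $C$ from time
$t_1=1/\Lambda$ onwards. Always $u_j'\ge-\Lambda u_j$, and for an edge $i\to j$
we have $u_i'\ge2^{-N}u_j-\Lambda u_i$. Following a path of length $k<n$ from
$i$ to a type with $x_j<1$, we get
\[ u_i(t)\ge2^{-N}e^{-\Lambda t}(2^{-N}t)^k/k! . \]
Hence
\[ c:=\min\{\min_iu_i(t_1),\ 2^{-3N}\xi_{\min}\}\ge2^{-O(N^2)} . \]

Extend $\xi$ by zeros outside $C$. On the cube,
$1-(\one-w)^\alpha\ge\alpha\cdot w-(\alpha\cdot w)^2/2$. Also
$\sum_ra_r|\alpha(r)|^2\le2^{3N}$. Therefore
\[ F_i(c\xi)\ge c\chi\xi_i-2^{3N}c^2\ge0\qquad(i\in C). \]
For $i\notin C$ we have $F_i(c\xi)\ge0$ because $\xi_i=0$. By Proposition
\ref{prop:basic}(b), $u(t)\ge c\xi$ for all $t\ge t_1$.

Now $u_C'\ge J_C(u)u_C$, so $G_C(t,s)u_C(s)\le u_C(t)\le\one$. For
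$t\ge s\ge t_1$, this gives $\|G_C(t,s)\|\le1/(c\,\xi_{\min})$. Within
$[0,t_1]$ the norm is at most $e^{\Lambda t_1}=e$. Multiplying the two bounds
proves (\ref{eq:green}). \qed

\section{Discrete time and stochastic grammars}\label{app:discrete}

\subsection{Proof of Theorem \ref{thm:discrete}(a)}

Assume $\epsilon<1$ and $P(\one)=\one$. We make four errors, each of size at
most $\epsilon/4$.

\medskip
\emph{Adding a leak.}
Let $P_\beta=(1-\beta)P$ and $y_t=P^t(\zero)-P_\beta^t(\zero)\ge\zero$. Both
iterates are at most $q^*$, so $y_{t+1}\le P'(q^*)y_t+\beta\one$.

The matrix $P'(q^*)$ has spectral radius at most $1$. To see this, note that
the types with $q_i^*=1$ depend only on each other. Their mean matrix has
spectral radius at most $1$, since a supercritical class survives with positive
probability \cite{Harris63,EY09}. For the block of the other types, use
$P'(q^*)(\one-q^*)\le P(\one)-P(q^*)=\one-q^*$.

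Schur triangularization now bounds the spectral norm of $P'(q^*)^t$ by
$(1+t\|P'(q^*)\|_F)^n$, where $\|\cdot\|_F$ is the Frobenius norm. So
$\|y_T\|\le\epsilon/4$ for $\beta=2^{-L}$, where $L$ is a suitable integer that
is polynomial in $|P|$, $\log T$ and $\log(1/\epsilon)$.

\medskip
\emph{Comparison with continuous time.}
Let $U(x)=\one-P_\beta(\one-x)$ and $x_t=U^t(\one)=\one-P_\beta^t(\zero)$. The
sequence $x_t$ is nonincreasing and lies in $[\beta,1]^n$. Let $\phi_s$ be the
flow of $u'=U(u)-u$, which is an instance of (\ref{eq:main}) with leak $\beta$.

The map $U$ is monotone, and $U(cx)\ge cU(x)$ for $0\le c\le1$, because $U$ is
concave along rays. By Proposition \ref{prop:basic}(b), $\phi_s$ has the same
two properties. Hence both maps are nonexpansive on $(0,1]^n$ for the metric
\[ d(x,y)=\max_i|\ln(x_i/y_i)|\ \ge\ \|x-y\| . \]
The numbers $d(x_t,x_{t+1})$ are thus nonincreasing. Their sum is at most $nL$,
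so $d(x_t,x_{t+1})\le nL/t$.

We claim that
\begin{equation}\label{eq:chernoff}
 d(\phi_k(x_t),x_{t+k})\le3nL/\sqrt t
 \qquad\text{if }t\ge(nL)^2\text{ and }0\le k\le t .
\end{equation}
This is a multiplicative version of the nonlinear Chernoff estimate of
\cite{MO70}. To prove it, put $\delta=nL/t$ and $u(s)=\phi_s(x_t)$. Then
$-\delta u(0)\le u'(0)\le\zero$. By Proposition \ref{prop:basic}(c), the same
inequalities hold at all times, so $e^{-\delta s}x_t\le u(s)\le x_t$.

Let $N_s$ be a Poisson process of rate $1$, with arrival times $S_k$ and
$S_0=0$. Define
\[
 a_k(s)=\mathbb E\,e^{-\delta(s-S_k)^+}\le1,\qquad
 b_k(s)=\mathbb E\,e^{\delta(k-N_s)^+}\ge1 .
\]
We show by induction on $k$ that $a_k(s)x_{t+k}\le u(s)\le b_k(s)x_{t+k}$ for
all $s\ge0$. The case $k=0$ was just proved. The case $k-1$ implies
$a_{k-1}(s)x_{t+k}\le U(u(s))\le b_{k-1}(s)x_{t+k}$. Insert this, and
$x_{t+k}\le x_t\le e^{\delta k}x_{t+k}$, into
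\[ u(s)=e^{-s}x_t+\int_0^se^{-y}\,U(u(s-y))\,dy . \]
The resulting bounds are the expressions for $a_k(s)$ and $b_k(s)$ obtained by
conditioning on $S_1$. This completes the induction.

Now take $s=k$, and note that $\delta\sqrt k\le1$. By Jensen's inequality,
$\ln a_k(k)\ge-\delta\,\mathbb E|k-S_k|\ge-\delta\sqrt k$. By the
Cauchy--Schwarz inequality,
\[
 b_k(k)\le1+\delta\,\mathbb E\bigl[|k-N_k|\,e^{\delta(k-N_k)}\bigr]
 \le1+\delta\sqrt k\,e^{k\delta^2}\le1+3\delta\sqrt k .
\]
This proves (\ref{eq:chernoff}).

\medskip
\emph{The algorithm.}
Let $t_0=\lceil(44nL/\epsilon)^2\rceil$. Iterate $U$ for $\min\{T,t_0\}$ steps,
rounding each result within $[\beta,1]^n$ with $d$-error at most
$\epsilon/(4t_0)$. By nonexpansiveness, the final vector $\tilde x$ has
$d$-error at most $\epsilon/4$. If $T\le t_0$, we are done.

Otherwise, apply (\ref{eq:chernoff}) at $t=t_0,2t_0,4t_0,\dots$, and use
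nonexpansiveness of the flow. This gives
\[ d(\phi_{T-t_0}(x_{t_0}),x_T)\le11nL/\sqrt{t_0}\le\epsilon/4 . \]
Finally, compute $\phi_{T-t_0}(\tilde x)$ within $\epsilon/4$ by Theorem
\ref{thm:main}. For this, the leak is represented by rules of rate $\beta$ that
lead to a new type, which has no rules and has argument $0$ in the generating
function. \qed

\subsection{Proof of Theorem \ref{thm:discrete}(b)}

We reduce from the permanent of a $k\times k$ matrix $M$ with entries in
$\{0,1\}$, which is $\#$P-hard \cite{Val79}. As in \cite{SM73}, cycles of prime
length enumerate assignments. We write $y(t)$ for the value of a variable $y$
in $P^t(\zero)$.

Let $p_1,\dots,p_k$ be the first $k$ odd primes, and put
\[
 \Pi=\prod_ip_i,\qquad T=\Pi+2k,\qquad
 \eta=\frac1{8(2k+1)\,T^2(4kT)^{2k}} .
\]
These numbers have polynomially many bits. For each $i$, introduce the
equations
\[
 x_{i,0}=\eta+(1-\eta)x_{i,p_i-1},\qquad x_{i,a}=x_{i,a-1}\quad(0<a<p_i).
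\]
By induction on $t$, we have $x_{i,a}(t)=1-(1-\eta)^{c_{i,a}(t)}$, where
$c_{i,a}(t)=\lceil(t-a)/p_i\rceil$. For $t\le T$, it follows that
\begin{equation}\label{eq:timer}
 (1-\eta T)\,\eta\,c(t)\le x(t)\le\eta\,c(t).
\end{equation}

The linear form $\sigma_i=c_{i,0}-2c_{i,1}+c_{i,2}$ equals $1$ when
$t\equiv1\pmod{p_i}$, equals $-1$ when $t\equiv2\pmod{p_i}$, and is $0$
otherwise. Let
\[ g(c)=\prod_{i=1}^k\sigma_i\cdot\prod_{l=1}^k\sum_{i=1}^kM_{li}\sigma_i . \]
By the Chinese remainder theorem, each $\sigma\in\{\pm1\}^k$ occurs exactly
once for $0\le t<\Pi$, and $g$ vanishes at the other times. Summing over
$\sigma$ cancels every term of the expanded product except those indexed by
permutations (cf.\ \cite{Glynn10}). Hence
\[ \sum_{t=0}^{\Pi-1}g(c(t))=2^k\operatorname{per}(M). \]

Write each of the $2k$ linear factors of $g$ as $f^+-f^-$, where $f^+$ and
$f^-$ each have nonnegative integer coefficients with sum at most $2k$.
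Expanding gives $g=g^+-g^-$, where $g^\pm$ are homogeneous of degree $2k$ with
nonnegative integer coefficients.

We evaluate $g^\pm$ with $2k$ layers of new variables. The first layer holds
the pairs $f^\pm(x)/(2k)$. Each later layer copies the unused pairs, and
multiplies the running pair $(a^+,a^-)$ by the next pair $(b^+,b^-)$, using the
polynomials
\[ \tfrac12(a^+b^++a^-b^-),\qquad\tfrac12(a^+b^-+a^-b^+). \]
All of these polynomials are probabilistic. Put $\nu=(2k)^{-2k}2^{1-2k}$. The
two outputs satisfy $o^\pm(t+2k)=\nu\,g^\pm(x(t))$ for $t\ge0$, and they vanish
before time $2k$.

Finally add the equations $y^\pm=(1-\eta)y^\pm+\eta\,o^\pm$. Then
\[ y^\pm(T)=\eta\sum_{t<T}(1-\eta)^{T-1-t}o^\pm(t). \]
The sums $S^\pm=\sum_{t<\Pi}g^\pm(c(t))$ are integers, and are at most
$T(4kT)^{2k}$. By (\ref{eq:timer}) and the choice of $\eta$,
\[
 S^\pm-\tfrac18\le(1-\eta T)^{2k+1}S^\pm
 \le\frac{y^\pm(T)}{\nu\,\eta^{2k+1}}\le S^\pm .
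\]
So an approximation of $P^T(\zero)$ within $\nu\eta^{2k+1}/8$ determines $S^+$
and $S^-$, and with them $\operatorname{per}(M)=2^{-k}(S^+-S^-)$. This accuracy
requires only polynomially many bits. \qed

\end{document}
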